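\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\dir}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle_B}

\begin{document}
\title{Critical Allee thresholds for interacting patches:\\ from the ring to the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Lanchier's stochastic model of $N$ patches that exchange migrants along the edges of a graph and are each subject to a strong Allee effect. Lanchier conjectured that the critical Allee threshold is one half on the ring and is the initial density on the complete graph. We prove both conjectures for every migration factor. We also show that a single occupied patch invades the ring with probability bounded away from zero if and only if the threshold is less than one half. Finally, we find the degree at which one behavior gives way to the other. When each patch interacts with the $R$ closest patches on either side, the critical value is one half for $1\ll R\ll(\ln N)^{2/3}$ and is the initial density for $R\gg(\ln N)^{2/3}$.
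\end{abstract}

\section{Introduction}

A population has a strong Allee effect when it declines at all densities below some threshold. Dispersal then acts in two opposite ways: it is needed to colonize new patches, but it can also dilute established populations below the threshold. Lanchier \cite{L}, extending a two-patch model of Kang and Lanchier \cite{KL}, proposed the following description of this trade-off. The patches are the vertices of a finite graph, and $\eta_t(x)\in[0,1]$ is the density in patch $x$ at time $t$. The parameters are an Allee threshold $\theta\in(0,1)$ and a migration factor $\mu\in(0,1/2]$.
\begin{itemize}
\item {\bf Mixing events} -- At rate one on each edge, the densities $(u,v)$ at its endpoints are replaced by $((1-\mu)u+\mu v,\ \mu u+(1-\mu)v)$.
\item {\bf Local events} -- At rate one at each patch, the density $u$ is replaced by 1 if $u>\theta$, by 0 if $u<\theta$, and by the outcome of a fair coin if $u=\theta$.
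\end{itemize}
The process ends either in the configuration ``all 1'' (\emph{expansion}) or in the configuration ``all 0'' (\emph{extinction}).

The simulations in \cite{L} use the graphs $G_{N,R}$ with vertex set $\Z/N\Z$ in which distinct vertices are adjacent when their distance is at most $R$. Here $N\ge3$ and $1\le R\le N/2$. The ring is the case $R=1$ and the complete graph is the case $R=\lfloor N/2\rfloor$. The simulations suggest that the critical value of $\theta$ ignores the initial density when the degree is small, and follows it when the degree is large. We determine the critical value in both extreme cases, and the order of magnitude of the degree that separates the two behaviors.

Other particle systems with an Allee effect have been studied by Borrello \cite{B}, who considers mass migration, and by Foxall and Lanchier \cite{FL}, who consider sexual reproduction. For the present model on large graphs, we know of no improvement of the results of \cite{L}, which we recall in the next section.

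\section{Main results}

Let $p_{N,R}(\theta,\mu,\rho)$ be the probability of expansion on $G_{N,R}$ when the patches start independently in state 1 with probability $\rho\in(0,1)$ and in state 0 otherwise. We omit $\rho$ when the process starts with one patch in state 1 and the others in state 0. As in \cite{L}, we write $p_N^+$ for the complete graph and $p_N^-$ for the ring. The two conjectures of \cite{L} are
\begin{align}
\lim_{N\to\infty}p_N^+(\theta,\mu,\rho)&=\ind\{\theta<\rho\}\quad\text{for }\theta\ne\rho,\label{conj1}\\
\lim_{N\to\infty}p_N^-(\theta,\mu,\rho)&=\ind\{\theta<1/2\}\quad\text{for }\theta\ne1/2.\label{conj2}
\end{align}
In support of them, it is proved there that $p_N^+(\theta,\mu)$ is at most a negative power of $\ln N$ for large $N$, and that $\inf_Np_N^-(\theta,\mu)>0$ when $\theta<\mu^2(1-\mu)^{1140}$.

\medskip\noindent{\bf The complete graph and the ring} -- Our first result proves \eqref{conj1} and extends it to much sparser graphs.

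\begin{theorem}\label{th:complete}
Let $\theta\ne\rho$. There are $c,C>0$ such that, for all $N$ and $R$,
$$|p_{N,R}(\theta,\mu,\rho)-\ind\{\theta<\rho\}|\ \le\ CN^2\exp(-c\min(R^{3/2},N)).$$
In particular, \eqref{conj1} holds. The limit is the same whenever $R\ge C'(\ln N)^{2/3}$ with $C'$ a large enough constant.
\end{theorem}

Monotonicity gives $\rho\,p_N^+(\theta,\mu)\le p_N^+(\theta,\mu,\rho)$. Taking $\rho=\theta/2$, we see that $p_N^+(\theta,\mu)$ is in fact exponentially small. Our second result proves \eqref{conj2} and gives the exact range of parameters for which one patch can invade the ring.

\begin{theorem}\label{th:ring}
For every $\mu\in(0,1/2]$, conjecture \eqref{conj2} holds, and
$$\inf_Np_N^-(\theta,\mu)>0\quad\text{if and only if}\quad\theta<1/2.$$
More precisely:
\begin{enumerate}
\item[(a)] If $\theta<1/2$, there is a sequence $q_n\to0$ with $q_1<1$ such that, on every ring and from every configuration with at least $n$ patches in state 1, extinction has probability at most $q_n$.
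\item[(b)] If $\theta=1/2$, then $p_N^-(\theta,\mu)\le1/N$.
\item[(c)] If $\theta>1/2$, then $p_N^-(\theta,\mu)\le Ce^{-cN}$ for some $c,C>0$.
\end{enumerate}
\end{theorem}

\noindent{\bf Intermediate degrees} -- The last result shows that the scale $(\ln N)^{2/3}$ in Theorem \ref{th:complete} is optimal.

\begin{theorem}\label{th:middle}
Let $\theta\ne1/2$. There are $R_0=R_0(\theta,\mu)$ and $c'=c'(\theta,\mu,\rho)>0$ such that
$$\lim_{N\to\infty}p_{N,R_N}(\theta,\mu,\rho)=\ind\{\theta<1/2\}\quad\text{whenever}\quad R_0\le R_N\le c'(\ln N)^{2/3}.$$
\end{theorem}

The exponent has a simple explanation. A migrant travels a distance of order
$$\ell:=R^{3/2}$$
in one unit of time. For $\rho<\theta<1/2$, expansion requires a densely populated stretch with length of order $\ell$, and the longest such stretch in the initial configuration has length of order $\ln N$. In ecological terms, an invasion is decided by its best local cluster when $\ell\ll\ln N$, and by its overall density when $\ell\gg\ln N$.

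Two questions remain open. We do not match the constants $c'$ and $C'$. Also, since $R_0$ depends on $\theta$, we do not show that the critical value is exactly one half for a fixed $R\ge2$. Theorem \ref{th:middle} only confines the transition to an interval that shrinks to one half as $R\to\infty$.

\section{Preliminary results}

We construct the process from independent Poisson clocks on the edges and vertices, as in Harris \cite{H}, together with fair coins for ties. As observed in \cite{L}, this construction is nondecreasing in the initial configuration and nonincreasing in $\theta$, and $1-\eta_t$ is a version of the process with threshold $1-\theta$. We call these properties \emph{monotonicity} and \emph{symmetry}. Also, once all patches are above $\theta$, they remain so.

An \emph{arc} is a set of consecutive patches. The letters $c,C$ denote positive constants that may change from line to line and never depend on $N$ or $R$.

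\begin{lemma}\label{lem:force}
Let $\theta\le1/2$, and let $J$ be an arc of at most $k$ patches, one of which is initially above $\theta$. There is an event of probability at least $\pi(k,R)>0$ on which $\eta_1\equiv1$ on $J$ and no edge from $J$ to its complement rings before time 1. This event depends only on the clocks and coins of $J$ and of the edges touching $J$. Moreover, for every $\theta$, either expansion or extinction occurs almost surely.
\end{lemma}

\begin{proof}
A local event puts the given patch $x$ in state 1. Let $y\in J$ be next to $x$. A mixing event on $\{x,y\}$ leaves $x$ with density at least $1/2$, so a local event, with a favorable coin if needed, returns $x$ to 1. After $m$ such rounds the density at $y$ is at least $1-(1-\mu)^m$. For large $m$ this exceeds $\theta$, and a local event puts $y$ in state 1. Continue along $J$, and require that this bounded sequence of events, and no other event touching $J$, occurs before time 1.

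Take for $J$ the whole graph. If no patch is above $\theta$, one local event at each patch, with all coins equal to 0, gives extinction. So the probability of absorption by time 1 is bounded below uniformly in the initial configuration. The case $\theta>1/2$ follows by symmetry.
\end{proof}

The next three lemmas are used only for large $R$. Let $\gen$ be the generator of the process, and set
$$\Delta g(x):=\mu\sum_{y\sim x}(g(y)-g(x)),\qquad P_t:=e^{t\Delta},\qquad \av{g}:=\frac1{|B|}\sum_{x\in B}g(x).$$
With $s(u):=\ind\{u>\theta\}+\frac12\ind\{u=\theta\}$, we have $\gen\eta(x)=\Delta\eta(x)-\eta(x)+s(\eta(x))$. We therefore compare $\eta_t$ with
\begin{equation}\label{eq:U}
U_t:=e^{-t}P_t\eta_0+\int_0^te^{-r}P_r\,s(\eta_{t-r})\,dr.
\end{equation}

\begin{lemma}\label{lem:average}
For all $T,\delta>0$ there are $c,C>0$ such that, for every initial configuration and every nonempty set $B$ of patches,
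$$P\Big(\sup_{t\le T}|\av{\eta_t-U_t}|>\delta\Big)\le CR\,e^{-c|B|}.$$
\end{lemma}

\begin{proof}
Assume $\delta\le1$. Fix $t$, let $\phi_r:=e^{-(t-r)}P_{t-r}\ind_B$, and write $(\cdot,\cdot)$ for the usual scalar product. Since $\Delta$ is symmetric,
$$M_r:=(\phi_r,\eta_r)-(\phi_0,\eta_0)-\int_0^r(\phi_u,s(\eta_u))\,du$$
is a martingale, and $M_t=|B|\av{\eta_t-U_t}$. Its jumps are at most one in absolute value, and its predictable quadratic variation is at most
$$\int_0^t(\phi_r,(1-\Delta)\phi_r)\,dr=\tfrac12(\phi_t,\phi_t)-\tfrac12(\phi_0,\phi_0)\le|B|/2.$$
As $e^u\le1+u+u^2$ for $|u|\le1$, we get $Ee^{\pm\delta M_t}\le e^{\delta^2|B|/2}$. Hence $P(|M_t|>\delta|B|)\le2e^{-\delta^2|B|/2}$.

Apply this on a time grid of mesh $\delta/(3R)$. The function $\av{U_t}$ is $2R$-Lipschitz. Events touching $B$ occur at rate at most $3R|B|$, and each changes $\av{\eta_t}$ by at most $1/|B|$. A given interval of the grid contains more than $2\delta|B|$ of them with probability at most $e^{-\delta|B|/3}$. A union bound gives the claim with $4\delta$ in place of $\delta$.
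\end{proof}

\begin{lemma}\label{lem:poincare}
Let $R\ge4$, and let $g$ vanish on at least a fraction $\delta$ of an arc $B$. Let $\dir_B(g)$ be the sum of $(g(x)-g(y))^2$ over the edges inside $B$. Then, with $C$ universal,
$$\sum_{x\in B}g(x)^2\le\frac C\delta\Big(\frac1{|B|}+\frac{|B|^2}{R^3}\Big)\dir_B(g).$$
\end{lemma}

\begin{proof}
The sum $\Sigma:=\sum_{x,y\in B}(g(x)-g(y))^2$ is at least $\delta|B|\sum_Bg^2$. If $|B|\le R$, then $B$ is a clique and $\Sigma=2\dir_B(g)$. Otherwise, cut $B$ into consecutive pieces $B_1,\dots,B_m$ with sizes in $[R/8,R/2]$, so that two successive pieces form a clique. For $i<j$, join a uniform point of $B_i$ to a uniform point of $B_j$ through independent uniform points of the intermediate pieces. By Cauchy--Schwarz, the mean of $(g(x)-g(y))^2$ over $B_i\times B_j$ is at most $64m\dir_B(g)/R^2$. This bound also holds for $i=j$, since $m\ge2$. As $m\le8|B|/R$, we obtain $\Sigma\le512(|B|/R)^3\dir_B(g)$.
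\end{proof}

Without local events, the sum of the squared densities decreases at a rate given by the Dirichlet form; see Aldous and Lanoue \cite{AL}. We need a localized, one-sided version of this fact. For a patch $z$ and a length $h\ge R$, let $w(x)$ be proportional to $\sum_{j\in\Z}e^{-|x-z+jN|/h}$, normalized by $w(z)=1$. With $d$ the distance on $\Z/N\Z$, this is $\cosh((N/2-d(x,z))/h)/\cosh(N/(2h))$. Thus
\begin{equation}\label{eq:w}
w(x)\le\min(1,2e^{-d(x,z)/h}),\qquad w(y)\le e^{d(x,y)/h}w(x),\qquad\Delta w\le R^3h^{-2}w.
\end{equation}
The last bound follows from $w(x+k)+w(x-k)\le2\cosh(k/h)w(x)$, which holds for each term of the series. Given $a\in(0,\theta)$, let $f:=(\eta-a)_+$ and
$$\Phi:=\sum_xw(x)f(x)^2,\qquad W:=\sum_xw(x)\ind\{\eta(x)\ge\theta\},$$
$$\dir:=\sum_{\text{edges }\{x,y\}}(w(x)+w(y))(f(x)-f(y))^2.$$

\begin{lemma}\label{lem:energy}
With $\gamma:=\mu/32$, we have
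\begin{align}
\gen\Phi&\le(R^3h^{-2}-1)\Phi-\tfrac\mu2\dir+W,\label{eq:drift}\\
\gen e^{\gamma\Phi}&\le\gamma e^{\gamma\Phi}\big[(R^3h^{-2}-\tfrac12)\Phi-\tfrac\mu4\dir+2W\big].\label{eq:expdrift}
\end{align}
\end{lemma}

\begin{proof}
After a mixing event on $\{x,y\}$, the new value of $f(x)$ is at most $(1-\mu)f(x)+\mu f(y)$ by convexity. Its square is therefore at most
$$(1-\mu)f(x)^2+\mu f(y)^2-\mu(1-\mu)(f(x)-f(y))^2.$$
So mixing events contribute at most $(\Delta w,f^2)-\frac\mu2\dir$ to $\gen\Phi$. Local events contribute at most $W-\Phi$. With \eqref{eq:w}, this gives \eqref{eq:drift}.

A mixing event leaves both values of $f$ between $f(x)$ and $f(y)$, so it changes $\Phi$ by at most $2(w(x)+w(y))|f(x)-f(y)|$. A local event at $x$ changes $\Phi$ by at most one, and by at most $w(x)(f(x)^2+\ind\{\eta(x)\ge\theta\})$. Hence the squares of all possible jumps of $\Phi$ sum to at most $8\dir+\Phi+W$. All jumps are bounded by 2, so
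$$e^{-\gamma\Phi}\gen e^{\gamma\Phi}\le\gamma\gen\Phi+\gamma^2(8\dir+\Phi+W),$$
and \eqref{eq:expdrift} follows.
\end{proof}

\section{The process on the complete graph and on graphs of large degree}

This section proves Theorem \ref{th:complete}. We first show that mixing makes all the functionals $\Phi$ small before local events can change the local averages much. We then show that, with high probability, they stay small forever.

By symmetry and Lemma \ref{lem:force}, we may assume $\theta>\rho$. Set
$$\delta:=(\theta-\rho)/6,\qquad a:=\theta-2\delta,\qquad b:=\theta-\delta,\qquad L:=\min(\lfloor\ep\ell\rfloor,N),$$
where $\ep\in(0,1)$ is a small constant chosen below. By enlarging $C$ in the theorem, we may assume that $R\ge4$ and $L\ge\ep^{-2}$. Partition the patches into arcs with lengths in $[L,2L]$, called \emph{blocks}. Say that a configuration is \emph{$u$-low} if in every block at least a fraction $\delta$ of the patches have density at most $u$. Let $\sigma_u$ be the first time $\eta_t$ is not $u$-low. Then $\sigma_a\le\sigma_b$, and expansion implies $\sigma_b<\infty$.

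Let $\Phi_z$ be the functional of Lemma \ref{lem:energy} centered at $z$, with $h=2\ell$. By \eqref{eq:w}, the weight varies by a factor at most $e$ on each block, and $\Phi_z\le C_1L/\ep$ with $C_1$ universal.

\begin{lemma}\label{lem:low}
There is $c_1>0$, independent of $\ep$, such that for all small $\ep$ and all $z$,
$$\gen e^{\gamma\Phi_z}\le0\ \text{ if $\eta$ is $b$-low},\qquad
\gen e^{\gamma\Phi_z}\le-c_1\ep^{-2}\Phi_ze^{\gamma\Phi_z}\ \text{ if $\eta$ is $a$-low}.$$
\end{lemma}

\begin{proof}
Let $g:=(\eta-b)_+=(f-\delta)_+$. Then $\ind\{\eta\ge\theta\}\le g^2/\delta^2$ and $\dir_B(g)\le\dir_B(f)$. If $\eta$ is $b$-low, Lemma \ref{lem:poincare} applied to $g$ in each block gives $W\le C\ep^2\dir$, with $C$ independent of $\ep$. For small $\ep$, the bracket in \eqref{eq:expdrift} is then at most $-\mu\dir/8$. If $\eta$ is $a$-low, the same argument applied to $f$ also gives $\Phi_z\le C\ep^2\dir$.
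\end{proof}

Let $\beta:=\delta^2/12$, and let $\tau_z$ be the first time that $\Phi_z\le\beta L$.

\begin{lemma}\label{lem:start}
For $\ep$ small enough, with probability at least $1-CN^2e^{-cL}$ we have $\sigma_a>\delta$ and $\tau_z\le\delta$ for all $z$.
\end{lemma}

\begin{proof}
For a block $B$, the average $\av{P_t\eta_0}$ is a convex combination of the independent variables $\eta_0(x)$ with coefficients at most $1/L$. It is also $R$-Lipschitz in $t$. By Hoeffding's inequality on a grid of mesh $\delta/(2R)$, it is at most $\rho+\delta$ for all $t\le\delta$, except with probability $CRe^{-cL}$. Since $U_t\le P_t\eta_0+t$, Lemma \ref{lem:average} shows that
$$\av{\eta_t}\le\rho+3\delta=a-\delta\quad\text{for all blocks $B$ and all }t\le\delta,$$
except with probability $CN^2e^{-cL}$. By Markov's inequality within each block, this implies $\sigma_a>\delta$.

By Lemma \ref{lem:low}, the process $\exp(\gamma\Phi_z(\eta_t)+c_1\ep^{-2}\int_0^t\Phi_z(\eta_r)\,dr)$ stopped at $\sigma_a$ is a supermartingale. Therefore
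$$P(\sigma_a>\delta,\ \tau_z>\delta)\le\exp(\gamma C_1L/\ep-c_1\delta\beta L/\ep^2)\le e^{-L}$$
for small $\ep$. It remains to sum over $z$.
\end{proof}

Fix such an $\ep$. If $\eta$ is not $b$-low, some block contains at least $L/2$ patches with $f>\delta$. For $z$ in this block, $\Phi_z\ge\delta^2L/(2e)\ge2\beta L$. Hence, on the event of Lemma \ref{lem:start}, $\sigma_b$ can be finite only if there is a patch $z$ with
$$\tau_z<\sigma_b<\infty\quad\text{and}\quad\Phi_z(\eta_{\sigma_b})\ge2\beta L.$$
Between $\tau_z$ and $\sigma_b$, the process $e^{\gamma\Phi_z}$ is a positive supermartingale starting from a value at most $e^{\gamma\beta L}$. The displayed event thus has probability at most $e^{-\gamma\beta L}$. Summing over $z$ gives $P(\sigma_b<\infty)\le CN^2e^{-cL}$, which proves Theorem \ref{th:complete}.

\section{The process on the ring}

This section proves Theorem \ref{th:ring}. We first show that, on $\Z$, the boundary between high and low densities has a positive drift for every $\theta<1/2$. To do so, we couple the process with its mirror image, which has threshold $1-\theta$, and realign the two each time one gains a step on the other. Accumulating such gains is also the idea behind the strict monotonicity of edge speeds in oriented percolation \cite{D}. The argument there uses additivity, which we replace by the fact that both processes often come uniformly close to step functions. We then transfer the drift to the ring.

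Unless stated otherwise, $\theta<1/2$. In Lemmas \ref{lem:front} and \ref{lem:speed}, and in the proof of Lemma \ref{lem:arc}, local events send the value $\theta$ to 0. This can only lower the process. Lemma \ref{lem:force} still applies, since for $\theta<1/2$ it needs no coin equal to 1.

\medskip\noindent{\bf Fronts on the integers} -- The nearest neighbor process on $\Z$ is well defined because, in any bounded time interval, the edges that do not ring cut $\Z$ into finite pieces. Call $\eta$ a \emph{front at $Y$} if
$$\{x:\eta(x)>\theta\}=(-\infty,Y]\quad\text{and}\quad D(\eta):=\sum_x|\eta(x)-\ind\{x\le Y\}|<\infty.$$
We call the term of index $x$ in this sum the \emph{defect} at $x$.

\begin{lemma}\label{lem:front}
If $\eta_0$ is a front, then so is $\eta_t$. Its position $Y_t$ moves only when the edge $\{Y_t,Y_t+1\}$ rings, and then by at most one. Moreover, $ED(\eta_t)\le e^{-t}D(\eta_0)+2$.
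\end{lemma}

\begin{proof}
A local event erases one defect and does not move the front. A mixing event on an edge other than $\{Y,Y+1\}$ replaces two defects by convex combinations with the same sum, and does not move the front either. A mixing event on $\{Y,Y+1\}$ multiplies $\eta(Y)-\eta(Y+1)$ by $1-2\mu\ge0$. The result is a front at $Y-1$, $Y$ or $Y+1$, and only two defects change. So the drift of $D$ is at most $2-D$.
\end{proof}

\begin{lemma}\label{lem:speed}
There is $c>0$ such that $EY_T\ge cT$ for all large integers $T$ and all initial fronts at 0 with $D(\eta_0)\le2T^2$.
\end{lemma}

\begin{proof}
Let $\zeta_t$ start from $\zeta_0(x):=1-\eta_0(1-x)$, with local events giving 1 exactly when the density is at least $1-\theta$. This process has the law of $1-\eta_t(1-\cdot)$. So $\{\zeta_t\ge1-\theta\}=(-\infty,X_t]$, where $X_t$ has the law of $-Y_t$. Lemma \ref{lem:front} holds for $\zeta$, with defects measured from $\ind\{x\le X_t\}$. In any coupling, the gap $G_t:=Y_t-X_t$ satisfies
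\begin{equation}\label{eq:gap}
EG_T=2EY_T.
\end{equation}
Fix $0<\ep<1-2\theta$ and $m\ge1$ with $(1-2\mu)^m<1-2\theta$.

\emph{The coupling.} At each integer time $n$ we have a shift $k_n$ determined by the past, with $k_0=0$. During $[n,n+1)$, we drive $\hat\zeta_t:=\zeta_t(\cdot-k_n)$ with the clocks of $\eta$. By translation invariance, $\zeta$ has the correct law. Let $S_n$ consist of the sites
$$Y_n,\quad Y_n+1,\quad X_n+k_n,\quad X_n+k_n+1,$$
and of all sites where $\eta_n$ or $\hat\zeta_n$ has defect larger than $\ep$. Say that step $n$ \emph{succeeds} if the events touching $S_n$ during $(n,n+1)$ are exactly the following, in this order:
\begin{itemize}
\item one local event at each site of $S_n$;
\item $m$ mixing events on $\{Y_n,Y_n+1\}$;
\item one local event at each of $Y_n$ and $Y_n+1$.
\end{itemize}
Set $k_{n+1}:=G_{n+1}$ after a success, and $k_{n+1}:=k_n$ otherwise.

\emph{The effect of a success.} The $m$ mixing events turn the pair $(1,0)$ into the values $\frac12\pm\frac12(1-2\mu)^m$, both in $(\theta,1-\theta)$. On the sites $Y_n,Y_n+1$, the last two stages therefore take $\eta$ from $(1,0)$ to $(1,1)$. On the same sites, they either take $\hat\zeta$ from $(1,0)$ to $(0,0)$, or leave it at $(0,0)$ or at $(1,1)$. Hence
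\begin{equation}\label{eq:gain}
G_{n+1}\ge G_n+1.
\end{equation}
At the end of the step, all defects in $S_n$ vanish. Those outside $S_n$ have only been averaged or erased, so they are at most $\ep$. The new shift aligns the two fronts, and so, with this shift,
\begin{equation}\label{eq:order}
\hat\zeta\le\eta+\ep\quad\text{everywhere.}
\end{equation}
Under \eqref{eq:order}, $\hat\zeta(x)\ge1-\theta$ implies $\eta(x)>\theta$. Thus common local events preserve \eqref{eq:order}, as do common mixing events. The same implication shows that $G_t$ is at least the current shift as long as \eqref{eq:order} holds. By \eqref{eq:gain}, every success after the first then raises the shift by at least one.

Let $\sigma$ be the end of the first successful step, and $Z$ the number of successes completed by time $T$. We have shown that $G_T\ge G_{\sigma\wedge T}+Z-1$. Since $G_0=0$ and each front makes unit jumps at rate at most one,
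\begin{equation}\label{eq:count}
EG_T\ge EZ-1-2E(\sigma\wedge T).
\end{equation}

\emph{The frequency of successes.} Let $D_n:=D(\eta_n)+D(\zeta_n)$ and $n_0:=\lceil3\ln T\rceil$. By Lemma \ref{lem:front}, $P(D_n>T^3)\le5/T$ for all $n$. Condition on a past up to time $n$ with $D_n\le T^3$. Then $D_{n+n_0}$ has mean at most 5, so it is at most 10 with probability at least $1/2$. In that case $|S_{n+n_0}|\le4+10/\ep$, and a success is a prescribed sequence of bounded length on a bounded number of clocks. So step $n+n_0$ succeeds with conditional probability at least some $p=p(\theta,\mu)>0$.

It follows that $EZ\ge p(1-5/T)(T-n_0)$. Using the conditional bound at the first $j:=\lfloor\sqrt T\rfloor$ multiples of $n_0+1$, starting from 0, we also get
$$P(\sigma>j(n_0+1))\le(1-p)^j+5j/T\longrightarrow0.$$
Hence $E(\sigma\wedge T)=o(T)$, uniformly in the initial front. The lemma follows from \eqref{eq:gap} and \eqref{eq:count}.
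\end{proof}

\noindent{\bf Return to the ring} -- We now apply this estimate to both ends of an arc.

\begin{lemma}\label{lem:arc}
On every ring, if $k$ consecutive patches are initially above $\theta$, then extinction has probability at most $Ce^{-ck}$.
\end{lemma}

\begin{proof}
By monotonicity, we may set the other patches to 0. As in Lemma \ref{lem:front}, the set $\{\eta_t>\theta\}$ is then an arc. Each of its ends makes unit jumps at rate at most one, until the arc is empty or is the whole ring. Let $\Lambda_t$ be its length. We claim that, for a large integer $T$ and every configuration of this form,
\begin{equation}\label{eq:arc}
E(\Lambda_T-\Lambda_0)\ge1\quad\text{if}\quad T^2\le\Lambda_0\le N-T^2.
\end{equation}
Put the right end of the arc at 0. Copy the configuration in the window $(-T^2,T^2]$ to $\Z$, and extend it by 1 on the left and 0 on the right. This gives a front with $D\le2T^2$. Run both processes with the same clocks inside the window. Disagreements can enter only at the ends of the window. So the end of the arc and the front move together up to time $T$, unless the front jumps at least $T^2/3$ times, or at least $T^2/3$ consecutive edges ring in order starting from an end of the window. Each of these possibilities has probability at most $P(\mathrm{Poisson}(T)\ge T^2/3)$.

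Both displacements are dominated in absolute value by Poisson variables of mean $T$. By Cauchy--Schwarz, their expectations differ by $o(1)$ as $T\to\infty$. The left end is treated by reflection, and Lemma \ref{lem:speed} gives \eqref{eq:arc}.

Fix this $T$. Since $|\Lambda_T-\Lambda_0|$ is dominated by a Poisson variable of mean $2T$, a second order expansion gives $\kappa>0$ such that $Ee^{-\kappa\Lambda_T}\le e^{-\kappa\Lambda_0}$ in the range of \eqref{eq:arc}. If instead $N-T^2<\Lambda_0<N$, then $Ee^{-\kappa\Lambda_T}\le Ce^{-\kappa N}$. In that case, provided the arc is not empty, we also have $P(\Lambda_T=N)\ge\pi:=\pi(T^2,1)$. This is Lemma \ref{lem:force} applied to the complement of the arc together with one end of the arc.

Stop the sequence $\Lambda_{nT}$ when it equals $N$ or falls below $T^2$. Before stopping, it visits $(N-T^2,N)$ at most $1/\pi$ times on average. Summing the conditional increments of $e^{-\kappa\Lambda_{nT}}$, we obtain
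$$e^{-\kappa T^2}P(\Lambda_{nT}<T^2\text{ for some }n)\le e^{-\kappa k}+C\pi^{-1}e^{-\kappa N}.$$
Extinction implies the event on the left, and $k\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ring}]
(a) Suppose that $n$ patches are in state 1, and let $k\le n$. We can greedily select at least $n/(2k+1)$ of them at mutual distances larger than $k$. The arcs of length $k$ starting at these patches are disjoint, and no edge joins two of them. The corresponding events of Lemma \ref{lem:force} are independent. By Lemma \ref{lem:arc} applied at time 1, extinction has probability at most
$$(1-\pi(k,1))^{n/(2k+1)}+Ce^{-ck}.$$
Letting $n\to\infty$ and then $k\to\infty$ shows that we can take $q_n\to0$. For $q_1$, fix $k$ with $Ce^{-ck}\le1/2$. One occupied patch fills an arc of length $\min(k,N)$ with probability at least $\pi(k,1)$, so we can take $q_1=1-\pi(k,1)/2$.

Under the product measure, the number of occupied patches tends to infinity in probability. This proves \eqref{conj2} for $\theta<1/2$, and symmetry gives it for $\theta>1/2$.

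(b) Let $\theta=1/2$. For each patch $i$, let $\eta^i$ start from $\ind_{\{i\}}$, and give all these processes the same clocks. We choose the coins so that $\sum_i\eta^i_t(x)\le1$ for all $x$ and $t$. Mixing events preserve this inequality. At a local event, if one density exceeds $1/2$, then all the others are below $1/2$. Otherwise, at most two densities equal $1/2$, and if there are two we give them opposite fair coins. Each process has the correct law, and at most one of them expands. By rotation invariance, $Np_N^-(1/2,\mu)\le1$.

(c) Apply Lemma \ref{lem:arc} to $1-\eta_t$, with $k=N-1$.
\end{proof}

\section{The process on graphs of intermediate degree}

This section proves Theorem \ref{th:middle}. By symmetry, we assume $\theta<1/2$. On the spatial scale $\ell$, formula \eqref{eq:U} suggests McKean's equation $u_t=\frac\mu3u_{xx}-u+\ind\{u>\theta\}$, whose fronts advance exactly when $\theta<1/2$; see \cite{M}. Deducing survival from such a limit is the strategy of Durrett and Neuhauser \cite{DN}. Here we need to control every individual patch, so we prove the required estimates directly. We first pass from averages to individual patches, then show that a populated arc with length of order $\ell$ grows, and finally iterate.

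Throughout, $R$ is large and $N\ge R^5$. We identify integers with their residues. \emph{Blocks} are now the arcs of a fixed partition with lengths in $[R/2,R]$. A quantity is \emph{negligible} if it is at most $e^{-c\sqrt R}$ for all large $R$.

\begin{lemma}\label{lem:point}
Fix $a\in(\theta,1)$ and $\alpha,\delta>0$. Let $J:=[z-\alpha\ell,z+\alpha\ell]$, $t\ge0$ and $t':=(t-1)_+$. Let $\sigma$ be a stopping time such that $\av{\eta_r}\ge a+\delta$ for all blocks $B$ meeting $J$ and all $t'\le r<\sigma\wedge t$. If $t<1$, assume also that $\eta_0\ge a$ on $J$. Then $P(\eta_t(z)\le a-\delta,\ \sigma>t)$ is negligible, uniformly in $z,t,\sigma$ and $\eta_0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:drift} to $1-\eta$ with $h=MR$, where $M\ge1$. Now $f=(a-\eta)_+$ and $W\le\Phi/(a-\theta)^2$. For fixed $M$, the sum $\omega:=\sum_{x\notin J}w(x)$ is negligible by \eqref{eq:w}.

If $\av{\eta}\ge a+\delta$, then $f$ vanishes on at least a fraction $\delta$ of $B$. At the times under consideration, Lemma \ref{lem:poincare} therefore gives $\frac\mu2\dir\ge3c_2R(\Phi-\omega)$, with $c_2>0$ independent of $M$. Choose $M$ with $M^{-2}\le c_2$. For large $R$, we get $\gen\Phi\le-c_2R(\Phi-3\omega)$. Dynkin's formula for $e^{c_2Rr}\Phi(\eta_r)$ stopped at $\sigma$ yields
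$$E[\Phi(\eta_t);\ \sigma>t]\le e^{-c_2R(t-t')}E\Phi(\eta_{t'})+3\omega.$$
If $t\ge1$, use $\Phi\le CR$. If $t<1$, use $\Phi(\eta_0)\le\omega$. In both cases the right side is negligible. Finally, $\eta_t(z)\le a-\delta$ implies $\Phi(\eta_t)\ge\delta^2$.
\end{proof}

From now on, $\delta:=(1/2-\theta)/7$. Let $S_t$ be the random walk on $\Z$ that starts at 0 and makes each of the jumps $\pm1,\dots,\pm R$ at rate $\mu$. Its projection on $\Z/N\Z$ has semigroup $P_t$. Let $\tau$ be an independent exponential variable of mean one. Given constants $A,\alpha,K$, define $I_t:=[-(A+\alpha t)\ell,(A+\alpha t)\ell]$ and
$$v_t(x):=\tfrac12e^{-t}P(|x+S_t|\le K\ell)+P(\tau\le t,\ x+S_\tau\in I_{t-\tau}).$$

\begin{lemma}\label{lem:walk}
There are $A>0$, $\alpha\in(0,1)$, $K\ge A+3$ and $T\ge3$ such that, for large $R$,
\begin{enumerate}
\item[(i)] $v_t(x)\ge1/2-2\delta$ for all $t\ge0$ and $x\in I_{t+3}$;
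\item[(ii)] $v_t(x)\ge9/10$ for all $t\in[T-1,T]$ and $|x|\le(K+3)\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $ES_t^2\le t\ell^2$. As $R\to\infty$, the variable $S_t/\ell$ converges in law to a centered Gaussian of variance $2\mu t/3$. So we can choose $A$ large and $\alpha$ small such that, for large $R$,
$$P(S_\tau<-A\ell)+P(-\alpha(\tau+3)\ell<S_\tau\le0)\le\delta.$$
Let $x\in I_{t+3}$, and assume by reflection that $x\ge0$. If $\tau\le t$ and $-A\ell\le S_\tau\le-\alpha(\tau+3)\ell$, then $x+S_\tau\in I_{t-\tau}$. Since the walk is symmetric, the second term of $v_t(x)$ is at least $(1-e^{-t})/2-\delta$. For large $K$, the first term is at least $e^{-t}/2-\delta$. This is trivial when $e^{-t}\le2\delta$, and follows from Chebyshev's inequality for the remaining bounded range of $t$. This proves (i).

In the setting of (ii), $v_t(x)\ge P(\tau\le T/3,\ |S_\tau|\le(\alpha T/3-K-3)\ell)$. This tends to one as $T\to\infty$, uniformly in $R$.
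\end{proof}

\begin{lemma}\label{lem:spread}
If $\eta_0\ge1/2$ on $[-K\ell,K\ell]$, then $\eta_T\ge1/2$ on $[-(K+1)\ell,(K+1)\ell]$, except with negligible probability.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first time $t$ at which some block meeting $I_{t+2}$ has average less than $\theta+2\delta=1/2-5\delta$. For $z\in I_t$, Lemma \ref{lem:point} applies with $a=\theta+\delta$, and shows that $P(\eta_t(z)\le\theta,\ \sigma>t)$ is negligible. By Markov's inequality,
$$\int_0^{\sigma\wedge T}\#\{z\in I_t:\eta_t(z)\le\theta\}\,dt\le\delta,$$
except with negligible probability. When this bound holds, \eqref{eq:U} gives $U_t\ge v_t-\delta$ for all $t\le\sigma\wedge T$. Now apply Lemma \ref{lem:average} to the $O(\sqrt R)$ blocks contained in $I_{T+3}\cup[-(K+3)\ell,(K+3)\ell]$. Except with negligible probability, all of them satisfy
\begin{equation}\label{eq:lower}
\av{\eta_t}\ge\av{v_t}-2\delta\quad\text{for all }t\le\sigma\wedge T.
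\end{equation}

Assume \eqref{eq:lower}. A block meeting $I_{t+2}$ lies in $I_{t+3}$, so by Lemma \ref{lem:walk}(i) its average is at least $1/2-4\delta$ at any time $t\le\sigma\wedge T$. This rules out $\sigma\le T$. By Lemma \ref{lem:walk}(ii), every block meeting $[-(K+2)\ell,(K+2)\ell]$ then has average at least $9/10-2\delta>7/10$ throughout $[T-1,T]$.

Let $\sigma'$ be the first time from $T-1$ on at which one of these blocks has average less than $7/10$. We have just shown that $P(\sigma'\le T)$ is negligible. Apply Lemma \ref{lem:point} with this stopping time, $t=T$ and $a=3/5$, and sum over $|z|\le(K+1)\ell$. Since $\delta<1/10$, the result follows.
\end{proof}

\begin{lemma}\label{lem:iterate}
Let $k_0:=2\lfloor K\ell\rfloor+1$. For large $R$, if $\eta_0\ge1/2$ on an arc of $k\ge k_0$ patches, then extinction has probability at most $\min(e^{-(k-k_0)/R^3},\,e^{-c\sqrt R})$.
\end{lemma}

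\begin{proof}
Starting from the given arc $J_0$, we define arcs $J_n$ on which $\eta_{nT}\ge1/2$. Let $\Lambda_n$ be the length of $J_n$, except that $\Lambda_n:=\infty$ if $J_n$ contains all the patches. We stop when $\Lambda_n=\infty$ or $\Lambda_n<k_0$. Extinction is possible only in the latter case.

Given $J_n$, follow from time $nT$ an arc that starts as $J_n$ and loses $R$ patches at each end whenever an edge joining it to its complement rings. All densities in this shrinking arc remain at least $1/2$. There are at most $2R^2$ such edges, so the number $Q$ of losses by time $(n+1)T$ is dominated by a Poisson variable of mean $2R^2T$.

Call the step \emph{good} if $Q\le R^3$ and the conclusion of Lemma \ref{lem:spread} holds for every subarc of $J_n$ of length $k_0$ that contains one of the first or last $R^4$ patches of $J_n$. There are at most $2R^4$ such subarcs. So, given the past, the step fails to be good with probability at most a negligible $q$. After a good step, all densities are at least $1/2$ on $J_n$ extended by $\lfloor\ell\rfloor$ patches at each end, and we take this extension as $J_{n+1}$. Otherwise, $J_{n+1}$ is what remains of the shrinking arc.

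By Cauchy--Schwarz, for large $R$,
$$E\big[e^{-(\Lambda_{n+1}-\Lambda_n)/R^3}\mid\text{past}\big]\le e^{-\ell/R^3}+\sqrt q\,\exp\big(R^2T(e^{4/R^2}-1)\big)\le1-\tfrac12R^{-3/2}+C\sqrt q\le1.$$
Optional stopping gives the first bound. For the second, the first $R^2$ steps are all good except with probability $R^2q$. They produce an arc that covers the graph or has at least $k_0+R^2\ell$ patches. By the first bound, extinction then has probability at most $e^{-\sqrt R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:middle}]
Choose $R_0$ so that Lemma \ref{lem:iterate} holds for $R\ge R_0$. Let $k_N:=\lfloor\ln N/(2\ln(1/\rho))\rfloor$. The probability that no arc of $k_N$ patches is initially full is at most $(1-N^{-1/2})^{\lfloor N/k_N\rfloor}$, which tends to zero. If $c'$ is small enough, then $k_N\ge2k_0$ and $N\ge R_N^5$ for all large $N$. Given a full arc of length $k_N$, extinction therefore has probability at most
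$$\min\big(e^{-k_N/(2R_N^3)},\ e^{-c\sqrt{R_N}}\big).$$
This tends to zero: use the first term when $R_N\le k_N^{1/4}$ and the second otherwise. By Lemma \ref{lem:force}, the probability of expansion tends to one.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AL} Aldous, D. and Lanoue, D. (2012). A lecture on the averaging process. \emph{Probab. Surv.} \textbf{9} 90--102.
\bibitem{B} Borrello, D. (2012). On the role of Allee effect and mass migration in survival and extinction of a species. \emph{Ann. Appl. Probab.} \textbf{22} 670--701.
\bibitem{D} Durrett, R. (1984). Oriented percolation in two dimensions. \emph{Ann. Probab.} \textbf{12} 999--1040.
\bibitem{DN} Durrett, R. and Neuhauser, C. (1994). Particle systems and reaction-diffusion equations. \emph{Ann. Probab.} \textbf{22} 289--333.
\bibitem{FL} Foxall, E. and Lanchier, N. (2015). Survival and extinction results for a patch model with sexual reproduction. arXiv:1504.01409.
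\bibitem{H} Harris, T. E. (1972). Nearest neighbor Markov interaction processes on multidimensional lattices. \emph{Adv. Math.} \textbf{9} 66--89.
\bibitem{KL} Kang, Y. and Lanchier, N. (2011). Expansion or extinction: deterministic and stochastic two-patch models with Allee effects. \emph{J. Math. Biol.} \textbf{62} 925--973.
\bibitem{L} Lanchier, N. (2013). The role of dispersal in interacting patches subject to an Allee effect. \emph{Adv. in Appl. Probab.} \textbf{45} 1182--1197.
\bibitem{M} McKean, H. P. (1970). Nagumo's equation. \emph{Adv. Math.} \textbf{4} 209--223.
\end{thebibliography}
\end{document}
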